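\documentclass[11pt,fleqn,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\e}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{Uniqueness of Cycles and Global Stability in Coordination Games with Changing Payoffs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The paper determines the long-run behavior of a population playing a two-strategy coordination game whose payoffs erode with use, a model due to Loginov (2021). Under the best response dynamics there is exactly one cycle, whatever the shape of the negative feedback. Under the logit dynamics with linear feedback a unique cycle attracts all nonconstant solutions at every noise level below an explicit threshold, the steady state is globally stable at and above the threshold, and the cycle tends to the best response cycle as the noise vanishes. This proves both of Loginov's conjectures. With linear feedback, the dichotomy between the two sides of the threshold holds for a general noise distribution exactly when its density is log-concave. With logit noise, it holds for a nonlinear feedback exactly when an explicit concavity condition is met. Under perfect foresight cycles exist if and only if the discount rate exceeds the relative speed of payoff change.
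\end{abstract}

\section{Introduction}

\noindent Evolutionary game theory describes how a large population adapts to its incentives. Over long horizons the incentives also respond to the population: a platform that everyone joins becomes congested, and its rival recovers. Agents then want to coordinate at each moment, but whatever they coordinate on loses its appeal. It is natural to expect oscillations. To turn this expectation into a prediction one needs to know when the oscillations occur and whether their size and frequency depend on the starting point.

Loginov (2021) formalizes this situation as a two-strategy game with linear feedback from behavior to payoffs. He shows that under the best response dynamics, and under the logit dynamics below a threshold noise level, each nonconstant solution approaches some closed orbit. Above the threshold he shows that the steady state is locally stable. He conjectures that the closed orbit is the same for all initial conditions, and that the logit orbits approach the best response orbit as the noise vanishes. He also asks what happens under more general feedback and under perfect foresight.

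We prove both conjectures, the first on the whole range of noise levels below the threshold. At and above the threshold we show that the steady state is globally stable. The logit dynamics therefore has a single long-run outcome for every choice of parameters.

We then ask which features of the model are responsible. Let the noise have distribution function $G$ and density $g$, let $\varphi=g\circ G^{-1}$, and let an increasing function $H$ describe the shape of the feedback. A locally stable steady state is globally stable, for all parameters off the threshold, if and only if both $\varphi$ and $\varphi\circ H^{-1}$ are concave. If the feedback is linear or the noise is logit, the same condition gives a unique cycle below the threshold. For linear feedback it says that $g$ is log-concave. The restrictions are needed: we construct examples with any number of cycles, and an example in which both functions are concave but there are three cycles. In contrast, the best response cycle is unique for every $H$, and so is the cycle at small noise under a mild tail condition.

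Foresight can remove the cycles. If the discount rate is at most the speed of payoff change relative to the incentive to coordinate, every perfect foresight path converges to the steady state. Otherwise no nonconstant path does, and a periodic path exists.

Our work is related to the study of games with environmental feedback (Weitz et al., 2016; Gong et al., 2022), in which Paarporn (2023) finds a Hopf bifurcation under logit learning. In statistical physics, Dai Pra, Fischer and Regoli (2013) obtain a unique cycle by reducing a mean-field model to a Li\'enard equation, and Andreis and Tovazzi (2018) obtain coexisting cycles in a generalization. With linear feedback our system also reduces to a Li\'enard equation. After that reduction, uniqueness can be deduced from the theorem of Zhang (1986) or, together with hyperbolicity, from Theorem 1.1 of Cao, Chen and Tang (2026). Our Lemma \ref{unique} adapts Zhang's comparison of nested arcs to a wider class of systems, which we need for nonlinear feedback. For forward-looking agents, Dai Pra, Sartori and Tolotti (2018) find periodic equilibria in a different binary mean field game. Our Lyapunov functions for perfect foresight are in the spirit of Hofbauer and Sorger (1999).

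Section \ref{model} sets up the model. Section \ref{secBR} treats the best response dynamics, Section \ref{secPBR} the logit and other perturbed best response dynamics, and Section \ref{secPF} perfect foresight. Section \ref{concl} lists the questions that remain.

\section{The Model}\label{model}

\subsection{The Base Game}

A unit mass of agents plays a symmetric game with strategies Left and Right, and $x$ is the share playing Left. The payoff advantage of Left is $s(x-y)$. Here the \emph{alignment} $s>0$ is the sum of the gains from coordinating on the two strategies, and $y\in\mathbb R$ is the \emph{state of indifference}.

\subsection{Evolution of Preferences}

The two payoffs of a strategy change at a common rate, which decreases with the share of agents using it. Thus $s$ is constant and $\dot y$ increases with $x$. We write
\[
\dot y=h(x),\qquad h(x)=\rho\,\big(H(x)-H(k)\big),\qquad \rho=r/s .
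\]
Here $r>0$ is the speed of payoff change, and $k\in(0,1)$ is the population state at which neither strategy gains on the other. The function $H$ is $C^1$ on $[0,1]$ and $C^2$ on $(0,1)$, with $H'>0$ on $(0,1)$. Loginov's model has \emph{linear feedback}, $H(x)=x$.

\subsection{Joint Dynamics of Strategies and Preferences}

Agents revise at rate one. If $p$ is the probability that a revising agent picks Left, then on $S=[0,1]\times\mathbb R$
\begin{equation}\label{joint}
\dot x=p-x,\qquad \dot y=h(x).
\end{equation}
Each of the next three sections uses a different rule for $p$. In all of them
\begin{equation}\label{gap}
\dot x-\dot y=p-m(x),\qquad\text{where } m(x)=x+h(x).
\end{equation}
The function $m$ is increasing, with $m(0)<0$, $m(k)=k$ and $m(1)>1$.

The \emph{multiplier} of a closed orbit is the derivative of its return map, and the orbit is \emph{hyperbolic} if the multiplier differs from one. We call a closed orbit \emph{globally attracting} if every nonconstant solution converges to it. For the Poincar\'e--Bendixson theorem, Dulac's criterion and return maps, see Perko (2001, Chapter 3).

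\section{Best Response Dynamics}\label{secBR}

Under the best response dynamics (Gilboa and Matsui, 1991), $p=1$ if $x>y$, $p=0$ if $x<y$, and $p\in[0,1]$ is arbitrary if $x=y$. Solutions are absolutely continuous and need not be unique. The only steady state is $(k,k)$. Put $\alpha=m^{-1}(0)$ and $\beta=m^{-1}(1)$, so that $\alpha<k<\beta$. The first lemma extends Lemmas 1--3 of Loginov (2021) to nonlinear feedback.

\begin{lemma}\label{arcs}
Every nonconstant solution eventually alternates between two kinds of arcs. The first runs below the diagonal from $(a,a)$ with $a<\alpha$ to $(b,b)$ with $b>\beta$. The second runs above the diagonal from $(b,b)$ to $(\tilde a,\tilde a)$ with $\tilde a<\alpha$. The endpoints satisfy
\begin{equation}\label{ends}
\int_a^b\frac{1-m(x)}{1-x}\,dx=0,\qquad \int_{\tilde a}^b\frac{m(x)}{x}\,dx=0 .
\end{equation}
\end{lemma}

\begin{proof}
A solution that never leaves the diagonal has $\dot x=h(x)$ and $m(x)=p\in[0,1]$. Unless $x\equiv k$, the first equation takes $x$ out of $[\alpha,\beta]$, contradicting the second. So along a nonconstant solution $z=x-y$ is nonzero at some time.

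While $z>0$, the state $x$ moves monotonically toward $1$. By \eqref{gap}, $z$ is concave in time and its slope tends to $1-m(1)<0$. Hence $z$ returns to zero with negative slope, that is, at a point with $x>\beta$. Near that point $\dot z<0$ for every admissible $p$, so the solution crosses the diagonal at once. The case $z<0$ is symmetric. Integrating $dz/dx$ along the two arcs gives \eqref{ends}.
\end{proof}

\begin{prop}\label{BR}
For every $H$, $k$, $r$ and $s$ the best response dynamics has exactly one closed orbit $\Gamma_0$. It is hyperbolic and globally attracting.
\end{prop}

\begin{proof}
The first equation in \eqref{ends} defines a decreasing $C^1$ map $a\mapsto b$ from $[0,\alpha]$ into $(\beta,1)$. The second defines a decreasing $C^1$ map $b\mapsto\tilde a$ into $(0,\alpha)$. Their composition $R$ is an increasing map of $[0,\alpha]$ into $(0,\alpha)$. It is enough to show that $R'<1$ at every fixed point. Then there is exactly one fixed point and all iterates converge to it, so Lemma \ref{arcs} gives the result.

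Let $\tilde a=a$, and put $A=-m(a)>0$ and $B=m(b)-1>0$. The two arcs last $T_1=\int_a^b dx/(1-x)$ and $T_2=\int_a^b dx/x$. Implicit differentiation of \eqref{ends} gives
\begin{equation}\label{mult}
R'(a)=\frac{(1+A)(1+B)}{AB}\,e^{-T},\qquad T=T_1+T_2=\log\frac{b(1-a)}{a(1-b)} .
\end{equation}
On $(a,b)$ both $m+A$ and $1+B-m$ are positive. Using \eqref{ends} again,
\begin{align*}
(1+A)T_1&=\int_a^b\frac{m+A}{1-x}\,dx<\frac b{1-b}\int_a^b\frac{m+A}{x}\,dx=\frac b{1-b}\,AT_2,\\
(1+B)T_2&=\int_a^b\frac{1+B-m}{x}\,dx<\frac{1-a}a\int_a^b\frac{1+B-m}{1-x}\,dx=\frac{1-a}a\,BT_1 .
\end{align*}
The product of these inequalities is $(1+A)(1+B)<ABe^{T}$.
\end{proof}

With linear feedback the cycle can be computed. Over a period both $x$ and $p$ have mean $k$, so $T_1=kT$. Solving $\dot x=p-x$ shows that the width $b-a$ equals
\begin{equation}\label{J}
J(T)=\frac{2}{\coth(kT/2)+\coth((1-k)T/2)} .
\end{equation}
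Since $y+\rho x$ has derivative $\rho(p-k)$, the period solves $(1+\rho)J(T)=\rho k(1-k)T$. As $J(T)$ increases and $J(T)/T$ decreases, faster payoff change makes the cycle both shorter and narrower.

\section{Logit and Perturbed Best Response Dynamics}\label{secPBR}

Suppose now that a revising agent picks Left when its payoff advantage exceeds $\eta Z$. Here $\eta>0$ is the noise level, and $Z$ has distribution function $G$ with a positive $C^2$ density $g$ on $\mathbb R$. Then \eqref{joint} holds with
\[
p=G(u),\qquad u=(x-y)/\e,\qquad \e=\eta/s .
\]
Define $\varphi=g\circ G^{-1}$ on $(0,1)$, and let $\eta^*=s\varphi(k)$. Because $\varphi'(G(u))=g'(u)/g(u)$, the function $\varphi$ is concave exactly when $g$ is log-concave. The logit dynamics has $G(u)=e^u/(1+e^u)$, so that $\varphi(p)=p(1-p)$ and $\eta^*=sk(1-k)$.

Writing $F$ for the vector field, we have
\begin{equation}\label{div}
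\e\dot u=p-m(x),\qquad \e\dv F=\varphi(p)-\e .
\end{equation}

\subsection{Global Stability}

We begin with facts that Loginov (2021, Proposition 2) established for logit noise and linear feedback.

\begin{lemma}\label{basic}
(i) The only steady state is $(k,y^*)$, with $y^*=k-\e G^{-1}(k)$. It is a source if $\eta<\eta^*$ and a sink if $\eta>\eta^*$.\\
(ii) All solutions eventually stay in a compact set, which can be chosen uniformly for $\eta$ in a bounded interval.\\
(iii) If $\eta<\eta^*$, every nonconstant solution converges to a closed orbit.
\end{lemma}

\begin{proof}
(i) At the steady state the Jacobian has trace $\varphi(k)/\e-1$ and determinant $\varphi(k)h'(k)/\e>0$.

(ii) Choose $y_0$, uniformly in $\eta$, so that $p\le k/2$ whenever $y\ge y_0$. After time $\log(4/k)$ in that region we have $x\le3k/4$, and so $\dot y\le h(3k/4)<0$. Thus every stay in the region is finite, and a stay that begins at $y=y_0$ has $y\le y_0+h(1)\log(4/k)$ throughout. The lower bound is symmetric.

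(iii) This follows from (i), (ii) and the Poincar\'e--Bendixson theorem.
\end{proof}

Every closed orbit lies in the interior of $S$ and surrounds the steady state. A \emph{loop} is an arc of a solution between consecutive crossings of the half-line $\Sigma=\{x=k,\ y<y^*\}$. It is \emph{outward} if it ends farther from the steady state than it starts, and \emph{inward} if it ends closer. Both types persist under small perturbations of $F$.

A loop and the segment joining its ends bound a disc. This disc is positively invariant if the loop is inward, and negatively invariant if it is outward. By the Poincar\'e--Bendixson theorem there is a closed orbit outside every outward loop, and one between any two disjoint loops of opposite types.

We will use the positive weight $D=\exp\big(-(\varphi(x)+\lambda y)/\e\big)$, where $\lambda=\varphi'(k)/h'(k)$. By \eqref{div},
\begin{equation}\label{dulac}
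\begin{split}
\frac{\e\dv(DF)}{D}={}&\big[\varphi(p)-\varphi(x)-\varphi'(x)(p-x)\big]\\
&+\big[\varphi(x)-\varphi(k)-\lambda h(x)\big]+\big[\varphi(k)-\e\big].
\end{split}
\end{equation}

\begin{lemma}\label{focus}
Let $\eta=\eta^*$, and put
\[
\Lambda=\rho H'(k)\varphi''(k)+\Big(\varphi''(k)-\varphi'(k)\frac{H''(k)}{H'(k)}\Big).
\]
Solutions near the steady state form loops. All sufficiently small loops are outward if $\Lambda>0$ and inward if $\Lambda<0$.
\end{lemma}

\begin{proof}
Use the local coordinates $x-k$ and $v=p-x$. The linearized system is $\dot x=v$, $\dot v=-h'(k)(x-k)$. So small solutions form loops, and these stay within $o(d)$ of the ellipses $(x-k)^2+v^2/h'(k)=d^2$. The right side of \eqref{dulac} equals
\[
\tfrac12\varphi''(k)v^2+\tfrac12\big(\varphi''(k)-\lambda h''(k)\big)(x-k)^2+o\big(v^2+(x-k)^2\big).
\]
Inside such an ellipse the mean of $v^2$ is $h'(k)$ times the mean of $(x-k)^2$. Hence the integral of $\dv(DF)$ over the disc bounded by the loop is $Cd^4(\Lambda+o(1))$ with $C>0$. By Green's theorem this is the outward flux of $DF$ through the segment joining the ends of the loop. The flux is positive for outward loops, zero for closed ones, and negative for inward ones.
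\end{proof}

\begin{prop}\label{stable}
Fix $G$ and $H$.\\
(i) If $\varphi$ and $\varphi\circ H^{-1}$ are concave, the steady state is globally asymptotically stable whenever $\eta>\eta^*$. The same is true at $\eta=\eta^*$ if $\varphi''(k)<0$.\\
(ii) If either function is not concave, then for some $k$, $r$, $s$ and some $\eta>\eta^*$ there are at least two closed orbits.
\end{prop}

\begin{proof}
Note that the second term of $\Lambda$ has the sign of $(\varphi\circ H^{-1})''$ at $H(k)$.

(i) The first two brackets in \eqref{dulac} are nonpositive by the two concavity assumptions. The third is negative if $\eta>\eta^*$. If $\eta=\eta^*$ and $\varphi''(k)<0$, the third is zero and the first is negative almost everywhere near the steady state. In both cases Dulac's criterion excludes closed orbits. The steady state is asymptotically stable by Lemma \ref{basic} or Lemma \ref{focus}. Boundedness and the Poincar\'e--Bendixson theorem then show that it attracts every solution.

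(ii) Choose $k$ at which one of the two terms of $\Lambda$ is positive. Taking $\rho$ large in the first case and small in the second makes $\Lambda>0$. At $\eta=\eta^*$ there is then an outward loop, and it persists for slightly larger $\eta$. There is a closed orbit outside it. The steady state is now a sink, so the Poincar\'e--Bendixson theorem in reverse time gives another closed orbit inside it.
\end{proof}

\subsection{Uniqueness of the Cycle}

Below the threshold, the divergence has no fixed sign. We compare its integrals along different loops instead, following the method of Zhang (1986).

\begin{lemma}\label{unique}
Let $\eta<\eta^*$. Suppose that an affine change of coordinates brings the dynamics to the form
\[
\dot\xi=P(\xi,w),\qquad \dot w=\gamma(\xi),
\]
with $\partial P/\partial w<0$, $\gamma$ increasing, and steady state $(\xi^*,w^*)$. Suppose also that in the interior of $S$
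\[
\dv F=\psi(\xi)+\frac{d}{dt}W(\xi,w),
\]
where $W$ is $C^1$, $\psi$ is continuous, and $q=\psi/\gamma$ is strictly decreasing on each side of $\xi^*$. Then there is exactly one closed orbit, and it is hyperbolic and globally attracting.
\end{lemma}

\begin{proof}
In this proof loops are taken with respect to the part of $\{\xi=\xi^*,\ w<w^*\}$ in the interior of $S$. By Lemma \ref{basic}(iii) the return map is defined on this whole section. Its derivative in the coordinate $w$ is the ratio of the initial to the final value of $P$, multiplied by $\exp\int\dv F\,dt$.

For a constant $c$ put $\psi_c=\psi-c\gamma$, so that $\dv F=\psi_c+\frac d{dt}(W+cw)$. Parametrize the section by
\[
\sigma=\int_w^{w^*}P(\xi^*,v)\,e^{-W(\xi^*,v)-cv}\,dv ,
\]
which increases outward. In this coordinate the return map $R$ satisfies
\[
\log R'(\sigma)=E(\sigma):=\int\psi_c(\xi)\,dt,
\]
where the integral is taken along the loop that starts at $\sigma$.

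We first choose $c$. Since the steady state is a source, there is an innermost closed orbit $\Gamma$, and the loops inside it are outward. Its multiplier is therefore at most one, so $\oint_\Gamma\psi_c\,dt\le0$ for every $c$. Also $\psi(\xi^*)>0$, because this is the divergence at the steady state. Thus $q$ tends to $-\infty$ as $\xi\uparrow\xi^*$ and to $+\infty$ as $\xi\downarrow\xi^*$.

Let $[\xi_1,\xi_2]$ be the range of $\xi$ on $\Gamma$. If $q(\xi_1)\le q(\xi_2)$, then $c=q(\xi_1)$ would make $\psi_c$ positive on $(\xi_1,\xi_2)$, which is impossible. So we may fix $c$ with $q(\xi_2)<c<q(\xi_1)$. Then $\psi_c$ has two zeros, $\xi_-\in(\xi_1,\xi^*)$ and $\xi_+\in(\xi^*,\xi_2)$, and is positive between them. Beyond either zero, $\psi_c/|\gamma|$ is negative and decreases as $\xi$ moves away from $\xi^*$.

Next take two loops, the inner of which passes beyond both $\xi_-$ and $\xi_+$. We claim that the outer loop has the smaller $E$. Consider their halves in $\xi>\xi^*$. There $w$ increases, and each critical point of $\xi$ is a strict maximum, since $\ddot\xi=\gamma\,\partial P/\partial w<0$ at such a point. Each half is thus the graph of a single-peaked function of $w$, over an interval containing $w^*$. The graphs are disjoint and the outer one starts lower. So it lies beyond the inner one and ends higher.

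Split both halves at $\xi=\xi_+$. On $\xi^*<\xi<\xi_+$ write $dt=|d\xi|/|P|$. At a given $\xi$ the outer loop has smaller $w$ where $P>0$, and larger $w$ where $P<0$. It therefore has larger $|P|$ on both branches, and its integral of $\psi_c>0$ is strictly smaller. On $\xi>\xi_+$ write $dt=dw/\gamma$. The outer loop covers a larger interval of $w$, and has larger $\xi$ at a given $w$. Its integral of the negative decreasing function $\psi_c/\gamma$ is again smaller. The halves in $\xi<\xi^*$ are compared in the same way, which proves the claim.

Let $\sigma_0$ correspond to $\Gamma$. By the claim, $E$ is strictly decreasing from some point below $\sigma_0$ onward. If $E(\sigma_0)=0$, then $R'>1$ just below $\sigma_0$, and the loops there are inward, a contradiction. Hence $R'<1$ at $\sigma_0$ and at all larger $\sigma$. So $\Gamma$ is hyperbolic and there is no other closed orbit. It is globally attracting by Lemma \ref{basic}(iii).
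\end{proof}

\begin{prop}\label{main}
Suppose that the feedback is linear or the noise is logit. The following are equivalent:\\
(i) $\varphi$ and $\varphi\circ H^{-1}$ are concave;\\
(ii) for all $k$, $r$, $s$ and $\eta\ne\eta^*$ there is at most one closed orbit;\\
(iii) for all $k$, $r$ and $s$, the steady state is globally asymptotically stable when $\eta>\eta^*$, and there is a unique, hyperbolic, globally attracting closed orbit when $\eta<\eta^*$.\\
With logit noise, (i) also gives global asymptotic stability at $\eta=\eta^*$.
\end{prop}

\begin{proof}
Clearly (iii) implies (ii), and (ii) implies (i) by Proposition \ref{stable}(ii). Assume (i). Proposition \ref{stable}(i) covers the claims for $\eta\ge\eta^*$, so let $\e<\varphi(k)$. We verify the hypotheses of Lemma \ref{unique}, using the following fact: if $\Phi$ is concave and $\Phi(0)>0$, then $\Phi(t)/t$ is strictly decreasing on each side of $0$.

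For linear feedback take $\xi=u$ and $w=y+\rho(x-k)$. The dynamics becomes
\[
\e\dot u=G(u)-\e u-w,\qquad \dot w=\rho\,(G(u)-k).
\]
By \eqref{div} we may take $W=0$ and $\e\psi=\varphi(p)-\e$. Then $q$ is a positive multiple of $(\varphi(p)-\e)/(p-k)$, where $p=G(u)$. It has the required monotonicity because $\varphi$ is concave.

For logit noise take $\xi=x$ and $w=y$. We use the identity
\[
p(1-p)=x(1-x)-(x-k)h(x)+\big[(1-m(x))(p-x)-p\,(p-m(x))-kh(x)\big].
\]
By \eqref{joint} and \eqref{div}, the bracket is the time derivative of
\[
\e W=\int_k^x(1-m(v))\,dv-\e\log(1+e^u)-ky .
\]
Thus $\e\psi=\varphi(x)-\e-(x-k)h(x)$, and
\[
\e q(x)=\frac{\varphi(x)-\e}{h(x)}-(x-k).
\]
This is strictly decreasing on each side of $k$ because $\varphi\circ h^{-1}$ is concave.
\end{proof}

Loginov's model satisfies (i), so Propositions \ref{BR} and \ref{main} prove his first conjecture. With linear feedback, (i) holds for probit noise and fails for Cauchy noise. With logit noise, (i) says that $(1-2x)/H'(x)$ is nonincreasing. For $H(x)=x^n$ with $n\ge1$, this holds exactly when $n\le3$.

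\subsection{Multiple Cycles}

The next result shows that uniqueness can also fail below the threshold, and that Proposition \ref{main} does not extend to all pairs $(G,H)$.

\begin{prop}\label{many}
(i) Fix $k\ne\frac12$, $r$, $s$ and an integer $N$. With logit noise, there is a feedback arbitrarily $C^1$-close to linear that has at least $N$ closed orbits at some $\eta<\eta^*$. With linear feedback, there is a unimodal density with the same property.\\
(ii) There are $G$ and $H$, with $\varphi$ and $\varphi\circ H^{-1}$ concave, for which there are at least three closed orbits at some parameters with $\eta<\eta^*$.
\end{prop}

\begin{proof}
(i) Start from logit noise and linear feedback at $\eta=\eta^*$. Add to $H$ the term $K(x-k)^2\chi((x-k)/d)$, where $\chi$ is a smooth bump equal to one near zero. This leaves $H(k)$ and $H'(k)$ unchanged. Since $\varphi'(k)\ne0$, a suitable $K$ gives $\Lambda$ either sign.

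For fixed $K$ the added term is $O(d)$ in $C^1$. So for small $d$ any finite set of loops already found persists, and Lemma \ref{focus} gives a smaller loop of the type we choose. Repeating this step yields $N+1$ nested loops of alternating types. They persist when $\eta$ is lowered slightly, and there are $N$ closed orbits between them.

For the second claim add the same terms to $\varphi$, and define $G$ by $G'=\varphi(G)$ with $G^{-1}(k)$ fixed. For small $d$ the function $\varphi$ stays unimodal, and hence so does $g$.

(ii) Take $\e=1$. In the coordinates $(x,p)$ the dynamics is
\[
\dot x=p-x,\qquad \dot p=\varphi(p)\,\big(p-x-h(x)\big).
\]
We first study these equations on the quadrant $x,p>0$, with
\[
n(x)=\min\{x,1\},\qquad \varphi=(1+\kappa/8)\,n,\qquad h=K(n-1)+\kappa .
\]
Follow the solution from $(x,p)=(1+V,1)$, $V>0$, through one turn. We let $\kappa\to0$ and then $K\to\infty$.

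For $\kappa=0$ we first have $dp/dx=p$, so the solution reaches $x=1$ with $p=e^{-V}$. In the region $x<1$ use the variable $X=\sqrt K(x-1)$ and the time $\sqrt K\,t$. As $K\to\infty$ the equations converge, uniformly on compact sets, to $X'=p-1$, $p'=-n(p)X$. These conserve $X^2/2+\int_1^p(\tau-1)\,d\tau/n(\tau)$. So in the limit the solution comes back to $x=1$ with $p-1$ equal to
\[
v_0=\sqrt{2(V-1+e^{-V})}.
\]
In the region $x,p>1$ the variable $v=\dot x$ obeys $\dot v=-\kappa(1+\kappa/8-v/8)$. If $v_0<8$, integrating $dx/dv$ shows that the solution returns to $p=1$ at $x=1+\tilde V$, where in the limit
\[
\tilde V>0,\qquad \int_{-\tilde V}^{v_0}\frac{v\,dv}{1-v/8}=0 .
\]
For small $V$ we get $v_0=V-V^2/6+O(V^3)$ and $\tilde V=v_0+v_0^2/12+O(v_0^3)$, so $\tilde V<V$. As $v_0\uparrow8$, the value $V$ stays bounded and $\tilde V\to\infty$. Hence, for large $K$ and then small $\kappa>0$, there is an inward turn surrounded by an outward turn.

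Both turns persist when $n$ is replaced by a smooth concave function with $n(0)=0$ and $n'>0$ that is close to it on a large compact set. At the zero $k$ of $h$ we have $\varphi(k)=(1+\kappa/8)(1-\kappa/K)>1$, so the steady state is a source.

Now shrink $x$, $p$ and $h$ by a common factor, which preserves the form of the equations, until both turns lie in $\{x,p<\frac12\}$. Subtract from $\varphi$ a smooth convex nondecreasing function vanishing on $[0,\frac12]$, so as to make $\varphi(1)=0$. Then $\varphi$ is concave, and so is $\varphi\circ h^{-1}$ because $h^{-1}$ is convex. Define $G$ by $G'=\varphi(G)$, and take $H=h$ and $r=s=\eta$. The Poincar\'e--Bendixson theorem gives one closed orbit inside the first turn, one between the turns, and one outside the second.
\end{proof}

\subsection{Vanishing Noise}

We now prove Loginov's second conjecture. No concavity is needed.

\begin{prop}\label{limit}
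Fix $G$, $H$, $k$, $r$ and $s$. Let $\eta_n\to0$, and let $\Gamma_n$ be any closed orbit at noise level $\eta_n$.\\
(i) $\Gamma_n$ converges to $\Gamma_0$ in the Hausdorff distance, and the periods converge.\\
(ii) Suppose $|u|g(u)\to0$ as $|u|\to\infty$, as is true for every unimodal density. Then the multipliers converge to \eqref{mult}. For all sufficiently small $\eta$ there is exactly one closed orbit, and it is hyperbolic and globally attracting.
\end{prop}

\begin{proof}
(i) It suffices to show that every subsequence has a further subsequence along which the claim holds.

First, $\max_{\Gamma_n}|x-k|$ is bounded away from zero. Indeed, at the extreme values of $u$ on $\Gamma_n$ we have $p=m(x)$ by \eqref{div}. If $x\to k$ uniformly on a subsequence of the orbits, then $p\to k$ uniformly on and inside them. The divergence would then be positive inside $\Gamma_n$ for large $n$, contrary to Green's theorem.

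Start each $\Gamma_n$ at a point where $|x-k|$ is largest. By Lemma \ref{basic}(ii) and the Arzel\`a--Ascoli theorem, a subsequence of these solutions converges uniformly on bounded time intervals. The choice probabilities $p_n$ tend to $1$ where the limit has $x>y$, and to $0$ where it has $x<y$. So the limit is a nonconstant best response solution.

By Lemma \ref{arcs}, the limit eventually crosses $x=k$ alternately rightward below the diagonal and leftward above it. Let $t_1<t_2$ be consecutive rightward crossing times in this regime. For large $n$, the orbit $\Gamma_n$ has consecutive crossings of $\Sigma$ at times tending to $t_1$ and $t_2$. A closed orbit meets a transversal segment in only one point. So the periods tend to $t_2-t_1$, and the limit solution is at the same point at $t_1$ and $t_2$. By Proposition \ref{BR} it traces out $\Gamma_0$ between those times.

(ii) By \eqref{div}, the logarithm of the multiplier of $\Gamma_n$ is $\oint g(u)\,dt/\e_n$ minus the period. Away from the two times at which $\Gamma_0$ crosses the diagonal, the integrand $g(u)/\e_n=|u|g(u)/|x-y|$ tends to zero uniformly.

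On a short time interval around the crossing at $x=a$, the value $m(x)$ is close to $-A$. There $p$ increases from $o(1)$ to $1-o(1)$, and $g(u)\,dt/\e_n=dp/(p-m(x))$. Letting $n\to\infty$ and then shrinking the interval, we find the contribution
\[
\int_0^1\frac{dp}{p+A}=\log\frac{1+A}{A}.
\]
The crossing at $x=b$ similarly contributes $\log((1+B)/B)$. So the multipliers tend to \eqref{mult}, which is less than one.

Hence for small $\eta$ the return map on $\Sigma$ has derivative below one at every fixed point, and so it has at most one fixed point. Lemma \ref{basic}(iii) completes the proof.
\end{proof}

\section{Perfect Foresight Dynamics}\label{secPF}

Following Matsui and Matsuyama (1995), let agents foresee the path and discount at rate $\theta>0$. We take the feedback to be linear. With $\delta=1+\theta$, the value of committing to Left rather than Right until the next revision is proportional to
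\[
V(t)=\delta\int_0^\infty e^{-\delta\tau}\big(x(t+\tau)-y(t+\tau)\big)\,d\tau .
\]
A \emph{perfect foresight path} is a solution of \eqref{joint} on $[0,\infty)$ with $p=1$ where $V>0$, $p=0$ where $V<0$, and $p\in[0,1]$ otherwise.\footnote{Such a path exists from every initial state by the Kakutani--Fan--Glicksberg theorem. The measurable functions $p$ with values in $[0,1]$ form a convex weak$^*$ compact set, on which the best response correspondence has nonempty convex values and a closed graph.}

\begin{prop}\label{PF}
(i) If $\theta\le r/s$, every perfect foresight path converges to $(k,k)$.\\
(ii) If $\theta>r/s$, no nonconstant perfect foresight path converges to $(k,k)$.\\
(iii) If $\theta>r/s$, there is a nonconstant periodic perfect foresight path.
\end{prop}

\begin{proof}
Put $\nu=\theta-\rho$, $\omega(t)=\int_0^\infty e^{-\delta\tau}(x(t+\tau)-k)\,d\tau$ and $\zeta=\dot\omega-\rho\omega$. Differentiation gives, almost everywhere,
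\[
x-k=\delta\omega-\dot\omega,\qquad \dot V=\delta\zeta,\qquad x-y=V-\zeta,\qquad \dot\zeta=\delta\omega+\nu\dot\omega-(p-k).
\]
In particular $\omega$, $\dot\omega$ and $\ddot\omega$ are bounded. Along a perfect foresight path the function $N=(p-k)V$ equals $\max\{(1-k)V,-kV\}$. So $N\ge\min\{k,1-k\}|V|$, and $\dot N=(p-k)\dot V$ almost everywhere. Therefore $M=N/\delta+\zeta^2/2\ge0$ satisfies
\[
\dot M=\zeta\,(\delta\omega+\nu\dot\omega).
\]

(i) The function $L=M-(\delta-\rho\nu)\omega^2/2$ is bounded below, and $\dot L=\nu\dot\omega^2-\rho\delta\omega^2$. For $\nu\le0$ it follows that $L$ converges and that $\int\omega^2dt<\infty$. Bounded derivatives give $\omega\to0$ and $\dot\omega\to0$. Hence $x\to k$, $\zeta\to0$, and $N$ converges.

If the limit of $N$ were positive, $V$ would eventually have a fixed sign, and $x$ would tend to $0$ or $1$. So $V\to0$, and $y=x-V+\zeta\to k$.

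(ii) Let $Q=M-\big((\delta+\rho\nu)\omega+\nu\zeta/2\big)V/\delta$. The identities above give
\[
Q=M+O\big((|\omega|+|\dot\omega|)|V|\big),\qquad
\dot Q=\frac\nu2\Big(\zeta^2+\frac N\delta\Big)+O\big((|\omega|+|\dot\omega|)|V|\big).
\]
Since $\nu>0$, there is $d>0$ such that $Q\ge M/2$ and $\dot Q\ge0$ whenever $|\omega|+|\dot\omega|\le d$.

If the path converges to $(k,k)$, then $\omega$, $\dot\omega$, $V$ and $Q$ tend to zero. Let $t_0\ge0$ be the first time from which $|\omega|+|\dot\omega|\le d$ holds forever. On $[t_0,\infty)$ the function $Q$ is nonnegative, nondecreasing and tends to zero, so $M=0$ there. Then $V=0$ and $\dot\omega=\rho\omega$, and boundedness forces $\omega=0$. By continuity and the choice of $t_0$ we must have $t_0=0$. The path is therefore constant.

(iii) For $T>0$ let $p$ be $T$-periodic, equal to $1$ on $[0,kT)$ and to $0$ on $[kT,T)$. Let $x$ and $\tilde x$ be the periodic solutions of $\dot x=p-x$ and $\dot{\tilde x}=\delta(\tilde x-p)$. Both take values in $(0,1)$. Since $x$ has mean $k$, the functions $y$ and $V$ are periodic for every $y(0)$. We choose $y(0)$ so that $V(0)=0$.

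The function $f=(\delta x+\tilde x)/(1+\delta)$ is the bounded solution of $\dot f=\delta(f-x)$. Hence $f=k+\delta\omega$ and $\dot V=\dot f-\rho(f-k)$. On $(0,kT)$ we have $f=1-C_1e^{-t}-C_2e^{\delta t}$ with $C_1,C_2>0$. As $\delta>\rho$,
\[
\ddot V=-(1+\rho)C_1e^{-t}-\delta(\delta-\rho)C_2e^{\delta t}<0 .
\]
In the same way $\ddot V>0$ on $(kT,T)$. So if $V(kT)=0$, then $V$ is positive on the first interval and negative on the second, and we have a perfect foresight path.

On $[0,kT]$ the function $x$ rises by $J(T)$ and $\tilde x$ falls by $J(\delta T)$, with $J$ as in \eqref{J}. Integrating $\dot V$ gives
\[
V(kT)=\frac{\delta(1+\rho)J(T)-(1-\rho/\delta)J(\delta T)}{1+\delta}-\rho k(1-k)T .
\]
This tends to $-\infty$ as $T\to\infty$. For small $T$ we have $J(T)=k(1-k)T-k^2(1-k)^2T^3/12+O(T^5)$, and so
\[
V(kT)=\tfrac1{12}\,k^2(1-k)^2\,\delta\nu\,T^3+O(T^5)>0 .
\]
Hence $V(kT)=0$ for some $T>0$.
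\end{proof}

Patient agents leave a crowded strategy before its payoffs have deteriorated, which damps the overshooting that drives the myopic cycle. When payoffs change slowly, this requires a correspondingly small discount rate.

\section{Conclusion}\label{concl}

We have shown that the best response and logit dynamics in Loginov's model have a single long-run outcome for all parameter values, and that the logit cycle converges to the best response cycle. We identified exactly which noise distributions preserve the dichotomy under linear feedback, and which feedback functions preserve it under logit noise. We also found the discount rate above which cycles survive perfect foresight.

Three questions remain. When the noise is not logit and the feedback is not linear, we have an exact criterion for global stability, but none for uniqueness of the cycle at intermediate noise levels. Proposition \ref{many}(ii) shows that the two criteria must differ. We have not determined whether the periodic perfect foresight path is unique. Finally, our results do not cover the general payoff-monotonic dynamics that Loginov also proposes to study.

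\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Andreis, L. and Tovazzi, D. (2018). Coexistence of stable limit cycles in a generalized Curie--Weiss model with dissipation. \emph{Journal of Statistical Physics}, 173:163--181.

Cao, C., Chen, H., and Tang, Y. (2026). New criteria for upper bounds on the number of limit cycles in Li\'enard systems. arXiv:2610.30417.

Dai Pra, P., Fischer, M., and Regoli, D. (2013). A Curie--Weiss model with dissipation. \emph{Journal of Statistical Physics}, 152:37--53.

Dai Pra, P., Sartori, E., and Tolotti, M. (2018). Climb on the bandwagon: Consensus and periodicity in a lifetime utility model with strategic interactions. arXiv:1804.07469.

Gilboa, I. and Matsui, A. (1991). Social stability and equilibrium. \emph{Econometrica}, 59:859--867.

Gong, L., Yao, W., Gao, J., and Cao, M. (2022). Limit cycles analysis and control of evolutionary game dynamics with environmental feedback. arXiv:2205.10734.

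Hofbauer, J. and Sorger, G. (1999). Perfect foresight and equilibrium selection in symmetric potential games. \emph{Journal of Economic Theory}, 85:1--23.

Loginov, G. (2021). Cyclical behavior of evolutionary dynamics in coordination games with changing payoffs. arXiv:2106.08224.

Matsui, A. and Matsuyama, K. (1995). An approach to equilibrium selection. \emph{Journal of Economic Theory}, 65:415--434.

Paarporn, K. (2023). The madness of people: Rational learning in feedback-evolving games. arXiv:2311.02745.

Perko, L. (2001). \emph{Differential Equations and Dynamical Systems}, 3rd edition. Springer.

Weitz, J. S., Eksin, C., Paarporn, K., Brown, S. P., and Ratcliff, W. C. (2016). An oscillating tragedy of the commons in replicator dynamics with game-environment feedback. \emph{Proceedings of the National Academy of Sciences}, 113:E7518--E7525.

Zhang, Z. (1986). Proof of the uniqueness theorem of limit cycles of generalized Li\'enard equations. \emph{Applicable Analysis}, 23:63--76.

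\endgroup
\end{document}
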